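\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{matching}[theorem]{Matching}
\newtheorem*{introA}{Theorem \ref{thm:main}}
\newtheorem*{introB}{Corollary \ref{cor:main}}
\newtheorem*{introC}{Theorem \ref{thm:bounds}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xor}{\veebar}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\title{Precise matchings for Artin groups at arbitrary characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Paolini constructed precise Morse matchings for the Artin groups of finite and affine type, when all standard generators act by the same scalar. We construct them at every complex character. It follows that the Salvetti complex is linear near each point of the character torus, and that the monodromy of every infinite cyclic cover is semisimple on the torsion of its rational homology. We also give a closed formula for the local homology in type $\tilde D_n$. For general Artin groups square-freeness is false, and we find exactly which powers of each cyclotomic polynomial occur in each degree.
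\end{abstract}

\maketitle

\section{Introduction}

This paper is about the homology of Artin groups with rank one local coefficients. The classical choice is $R=\Q[q^{\pm1}]$, with every standard generator acting by $-q$. It was treated in \cite{Fre,DPS,DPSS} for finite type, and in \cite{CMS08,CMS10,SV,PS18} for various affine types. Building on the weighted Morse theory of Salvetti and Villa \cite{SV}, Paolini and Salvetti introduced \emph{precise matchings} \cite{PS18}. Paolini \cite{Pao} then proved that such matchings exist in all finite and affine types, so that the torsion of the homology is square-free.

That theorem concerns one curve in the torus of characters of the group, a torus which has dimension up to three in the irreducible cases. Away from the curve there are the two-parameter computations of Callegaro, Moroni and Salvetti in types $B_n$ and $\tilde B_n$ \cite{CMS08,CMS10}, and Hoang's computations in type $B_n$ and for configurations in a punctured plane \cite{Hoa22,Hoa23}. We remove the restriction on the character. Below, $G$ is an Artin group, $X$ is its Salvetti complex, and $K$ is the simplicial complex of spherical subsets of generators.

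\begin{introA}
If $G$ is of finite or affine type and $\rho\colon G\to\C^*$ is any homomorphism, then $K$ has a $\rho$-precise matching.
\end{introA}

\begin{introB}
For such $G$ and $\rho$, the complex of $X$ over the completed local ring of the character torus at $\rho$ is homotopy equivalent to a complex with linear differential. For every homomorphism $\chi\colon G\to\Z$, the homology of $X$ with coefficients in $\C[t^{\pm1}]$, where $g$ acts by $\rho(g)t^{\chi(g)}$, has square-free torsion.
\end{introB}

Here $\chi$ may vanish on some generators or on the center. The conclusion is false for right-angled Artin groups and for even Artin groups of FC type, where large Jordan blocks occur \cite{PaSu,ACLM,BCM}. See \cite{Suc} for the relation between Jordan blocks and formality.

One would also like to remove the hypothesis on the group, at least for the coefficients $R$. There is an Artin group without precise matchings in \cite{Pao}, but it is not decided there whether square-freeness can fail. We show that it fails for a compact hyperbolic diagram with four vertices (Remark \ref{rem:lanner}), and we determine the optimal replacement. Let $\varphi_d$ be the $d$-th cyclotomic polynomial.

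\begin{introC}[first part]
Let $m\ge0$, $k\ge1$ and $d\ge2$. The module $R/(\varphi_d^k)$ is a direct summand of $H_m(X;R)$ for some Artin group if and only if $k\le\lfloor m/2\rfloor+1$ when $d=2$, or $k\le\lceil m/2\rceil$ when $d\ge3$.
\end{introC}

Finally, our matchings give $H_*(X;R)$ in type $\tilde D_n$ for all $n$ (Theorem \ref{thm:tD}). This was the remaining affine family; it was computed for $n\le9$ in \cite{Pao}. For constant integral coefficients see Weinstein \cite{Wei}.

Our proof goes through the classification, and does not supply the geometric explanation asked for in \cite{Pao}. For the irreducible groups with cyclic abelianization, Theorem \ref{thm:main} amounts to Paolini's theorem, which we use.

Section \ref{sec:framework} extends the framework of \cite{SV,PS18} to several parameters, and Section \ref{sec:main} contains the main statements. Sections \ref{sec:reduction} and \ref{sec:weights} reduce the problem and list the Poincar\'e polynomials that we need. The central construction, for $\tilde C_n$, is in Section \ref{sec:tC}, and the other types are in Sections \ref{sec:B}--\ref{sec:exceptional}. Section \ref{sec:tD} treats $\tilde D_n$, and Section \ref{sec:general} treats arbitrary Artin groups.

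\section{Rank one local systems via discrete Morse theory}\label{sec:framework}

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $G$ be its Artin group, with generators $g_s$. The complex $K$ consists of the subsets $\sigma\subseteq S$, including $\varnothing$, that generate a finite subgroup. The (quotient) Salvetti complex $X$ has one cell of dimension $|\sigma|$ for each $\sigma\in K$, and $\pi_1(X)=G$. It is aspherical in finite, affine and FC type \cite{Del,PS21,CD}.

A point of $\T=\Hom(G,\C^*)$ has the form $g_s\mapsto-q_s$, with one free parameter $q_s$ for each conjugacy class of generators. For $\sigma\in K$, let $W_\sigma\in\C[\T]$ be the Poincar\'e polynomial of the subgroup generated by $\sigma$: it is the sum of the monomials $q_{s_1}\cdots q_{s_l}$, with one reduced word $s_1\cdots s_l$ chosen for each element. By \cite{Sal,DCS}, the cellular complex $C_*$ of $X$ with coefficients in $\C[\T]$ is free on generators $e_\sigma$ of degree $|\sigma|$, and
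\[
\partial e_\sigma=\sum_{\tau\lhd\sigma}[\sigma:\tau]\,\frac{W_\sigma}{W_\tau}\,e_\tau .
\]
The sum is over the faces of codimension one, and $[\sigma:\tau]=\pm1$ is the simplicial incidence number.

Each $W_\sigma$ is a product of factors of the form (nonconstant monomial) $-$ (root of unity); see Section \ref{sec:weights}. Fix $\rho\in\T$. The \emph{weight} $v(\sigma)=\ord W_\sigma$ is the order of vanishing at $\rho$, that is, the number of these factors that vanish at $\rho$. It increases weakly with $\sigma$.

Use the coordinates $q_s=q_s(\rho)e^{x_s}$, so that the completed local ring at $\rho$ is $\C[[x]]$. A vanishing factor is a unit times a linear form. Thus $W_\sigma$ is a unit times a product $f_\sigma$ of $v(\sigma)$ linear forms. After rescaling the generators by these units, the boundary of $C_*\otimes\C[[x]]$ becomes
\begin{equation}\label{eq:graded}
\partial e_\sigma=\sum_{\tau\lhd\sigma}[\sigma:\tau]\,\frac{f_\sigma}{f_\tau}\,e_\tau .
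\end{equation}

A \emph{matching} $\M$ is a set of disjoint pairs $\tau\lhd\sigma$, and the unmatched simplices are \emph{critical}. An \emph{alternating path} goes alternately down along unmatched pairs and up along matched pairs. The matching is \emph{acyclic} if there is no nontrivial closed alternating path. In that case $[\sigma:\tau]^\M$ denotes the usual signed count of alternating paths between critical simplices with $|\sigma|=|\tau|+1$. We call $\M$
\begin{itemize}
\item \emph{weighted} if matched simplices have equal weights;
\item \emph{$\rho$-precise} if it is acyclic and weighted, and $[\sigma:\tau]^\M\ne0$ implies $v(\sigma)=v(\tau)+1$;
\item \emph{pure} if it is acyclic and weighted, and $|\sigma|-v(\sigma)$ has the same value on all critical simplices.
\end{itemize}
Pure matchings are $\rho$-precise. If all $q_s(\rho)$ equal the same primitive $d$-th root of unity, $d\ge2$, then $v(\sigma)$ is the multiplicity of $\varphi_d$ in the ordinary Poincar\'e polynomial. In that case $\rho$-precise means $\varphi_d$-precise in the sense of \cite{PS18,Pao}.

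\begin{lemma}\label{lem:linear}
If $\M$ is $\rho$-precise, then $C_*\otimes\C[[x]]$ is homotopy equivalent to the free complex on the critical simplices with matrix entries $[\sigma:\tau]^\M f_\sigma/f_\tau$. These entries are linear forms.
\end{lemma}

\begin{proof}
In \eqref{eq:graded}, the coefficient of a matched pair is a nonzero constant, so algebraic Morse theory \cite{Sko} applies. The contribution of an alternating path from $\sigma$ to $\tau$ is a product of homogeneous polynomials, which telescopes to $\pm f_\sigma/f_\tau$. Its degree is $v(\sigma)-v(\tau)$, and this is $1$ when $[\sigma:\tau]^\M\ne0$.
\end{proof}

To \emph{toggle} a vertex $s$ in a family of simplices means to match $\sigma$ with $\sigma\cup\{s\}$ whenever both are in the family and have the same weight. All our matchings are acyclic by the following standard facts; compare \cite[Theorem 11.10]{Koz} and the element matchings of \cite{Jon}.

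\begin{lemma}\label{lem:acyclic}
\textup{(a)} Given a monotone map from a family of simplices to a poset, a union of acyclic matchings on its fibers is acyclic.

\textup{(b)} Toggle $s$ in a family, and add an acyclic weighted matching on the simplices left over. The result is acyclic.
\end{lemma}

\begin{proof}
In (a), the map is constant along a closed alternating path. In (b), the weight is constant along such a path. If the path gained $s$ at some step, it would lose $s$ at a step between two members of the family of equal weight. These two would be matched, a contradiction. So the path runs through the leftover simplices only.
\end{proof}

\section{The main theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
If $G$ is of finite or affine type and $\rho\colon G\to\C^*$ is any homomorphism, then $K$ has a $\rho$-precise matching. If $W$ is irreducible and $\dim\T\ge2$, the matching can be chosen pure.
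\end{theorem}

For a homomorphism $\chi\colon G\to\Z$, let $\Lambda_{\rho,\chi}$ be $\C[t^{\pm1}]$ with $g$ acting by $\rho(g)t^{\chi(g)}$.

\begin{corollary}\label{cor:main}
Let $G$ be of finite or affine type, and let $\rho\in\T$.
\begin{enumerate}
\item[(a)] The complex $C_*\otimes\C[[x]]$ is homotopy equivalent to a finite free complex whose matrix entries are linear forms in $x$.
\item[(b)] For every $\chi$, the torsion of $H_*(X;\Lambda_{\rho,\chi})$ is a direct sum of modules $\C[t^{\pm1}]/(t-c)$. In particular, if $\chi$ is onto, then $t$ acts semisimply on the $\Q[t^{\pm1}]$-torsion of $H_*(\ker\chi;\Q)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is Lemma \ref{lem:linear}. For (b), complete at $t=c$ and write $t=ce^\eps$. The resulting complex is obtained from that of (a), taken at the character $\rho c^\chi$, by substituting $x_s=\chi(g_s)\eps$. Its differential is $\eps$ times a constant matrix. Hence its homology is a sum of copies of $\C[[\eps]]$ and $\C[[\eps]]/(\eps)$.
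\end{proof}

Theorem \ref{thm:main} is proved in Sections \ref{sec:reduction}--\ref{sec:exceptional}. Setting $x=0$ in Lemma \ref{lem:linear} shows that $\dim H_m(X;\C_\rho)$ is the number of critical simplices of size $m$. So the matchings also compute these dimensions at every character.

\begin{remark}\label{rem:lanner}
The corollary does not extend to compact hyperbolic type, even for the coefficients $R$. Take $S=\{1,2,3,4\}$ with
\[
m_{12}=m_{23}=m_{34}=3,\qquad m_{14}=5,\qquad m_{13}=m_{24}=2 .
\]
Then $K$ is the boundary of a tetrahedron. Localize at $\varphi=\varphi_2$, and identify the complex with the lattice spanned by the simplicial chains $\varphi^{v(\sigma)}[\sigma]$. The four edges of the cycle $z=[12]+[23]+[34]+[41]$ have weight $1$, so $\varphi z$ is in the lattice. The two triangles containing the edge $14$ have type $H_3$ and weight $3$, and the other two have weight $2$. Looking at the coefficient of $[41]$, we see that $\varphi^jz$ is a boundary only if $j\ge3$. Also $\varphi^3z=\partial(\varphi^3[123]+\varphi^3[134])$. Thus $H_2(X;R)$ has an element of order exactly $\varphi_2^2$.
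\end{remark}

We write $A\xor s$ for the symmetric difference of a set $A$ and $\{s\}$, and $[a,b]$ for an interval of integers. When discussing cases, we use the same letter for a parameter and for its value at $\rho$.

\section{Reduction to the irreducible cases with several parameters}\label{sec:reduction}

For a product of two Coxeter systems, $K$ is a join and the weights add. Given precise matchings on the factors, use the second matching on the second coordinate, and use the first matching on the first coordinate whenever the second coordinate is critical. The result is precise by \cite[Lemma 4.1]{Pao}, whose proof uses no property of the weights other than additivity. So we may assume that $W$ is irreducible.

Suppose $\dim\T=1$, with parameter $q$. If $q$ is a primitive $d$-th root of unity and $d\ge2$, we apply \cite[Theorem 3.1]{Pao}: in finite and affine type, a $\varphi_d$-precise matching exists for every $d$. For any other $q$ all weights are zero. Since $K$ is a simplex or the boundary of a simplex, toggling one vertex then leaves at most one critical simplex.

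It remains to construct pure matchings in the types
\[
B_n,\quad I_2(2m),\quad F_4,\quad \tilde A_1,\quad \tilde B_n,\quad \tilde C_n,\quad \tilde G_2,\quad \tilde F_4 .
\]

\section{Poincar\'e polynomials of irreducible components}\label{sec:weights}

The polynomial $W_\sigma$ is the product of the polynomials of the connected components of $\sigma$. Put $[k]_q=1+q+\dots+q^{k-1}$ and $[k]_q!=[1]_q\cdots[k]_q$. A component whose generators are all conjugate has polynomial $\prod_i[d_i]_q$, where the $d_i$ are its degrees. We use the following formulas \cite{Mac}:
\begin{align*}
A_{n-1}&:\quad [n]_q!,\\
B_n&:\quad [n]_q!\,\textstyle\prod_{i=0}^{n-1}(1+uq^i),\\
D_n&:\quad [n]_q!\,\textstyle\prod_{i=1}^{n-1}(1+q^i),\\
I_2(2m)&:\quad (1+p)(1+q)[m]_{pq},\\
F_4&:\quad [3]_p!\,[3]_q!\,(1+p^2q)(1+pq^2)(1+pq)(1+p^2q^2)(1+p^3q^3).
\end{align*}
In type $B_n$, the parameter $u$ belongs to the end vertex on the edge labeled $4$. The formulas remain valid for $B_1=A_1$, $D_2=A_1\times A_1$ and $D_3=A_3$. Observe that the polynomial of $D_n$ is half that of $B_n$ at $u=1$.

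\section{Case $\tilde C_n$}\label{sec:tC}

Number the vertices $0,\dots,n$ along the graph. The parameters are $u$ at $0$, $u'$ at $n$, and $q$ at the other vertices. We allow $n=1$, which is type $\tilde A_1$; then $q$ does not occur and may be given any value.

We describe a simplex by its complement $Z=\{z_0<\dots<z_k\}$, a nonempty subset of $[0,n]$ that we call a \emph{cut set}. The simplex has type
\[
B_{z_0}\times A_{z_1-z_0-1}\times\dots\times A_{z_k-z_{k-1}-1}\times B_{n-z_k}.
\]

Let $d\ge1$ be the order of $q$ if this is finite, and let $d=n+1$ otherwise. The left end is \emph{resonant} if $1+uq^r=0$ for some $r\in[0,d-1]$, which is then unique. For $t\in\Z$ put
\[
\lambda(t)=\begin{cases}
\lfloor t/d\rfloor+\lceil (t-r)/d\rceil&\text{if the left end is resonant},\\
\lfloor t/d\rfloor&\text{otherwise}.
\end{cases}
\]
Define resonance of the right end and $\lambda'$ in the same way from $u'$, and put $\mu(t)=\lambda'(n-t)$. Then $\lambda(0)=\mu(n)=0$. By Section \ref{sec:weights}, the weight is
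\begin{equation}\label{eq:weight}
v(Z)=\lambda(z_0)+\sum_{i=1}^k\Big\lfloor\frac{z_i-z_{i-1}}{d}\Big\rfloor+\mu(z_k).
\end{equation}
When $d=1$, the right side exceeds the true weight by the constant $n$. This has no effect on matchings, and we use \eqref{eq:weight} in all cases. The \emph{height} of $Z$ is $v(Z)+|Z|-1$. An acyclic weighted matching is pure exactly when its critical cut sets have equal heights.

Call $t$ a \emph{rise} if $\lambda(t)>\lambda(t-1)$, and a \emph{fall} if $\mu(t)>\mu(t+1)$. A \emph{periodic datum} consists of integers $d\ge1$, $n\ge0$ and functions $\lambda,\mu\colon\Z\to\Z$ such that:
\begin{itemize}
\item $\lambda$ is nondecreasing and $\lambda(t+d)=\lambda(t)+2$;
\item $\mu$ is nonincreasing and $\mu(t+d)=\mu(t)-2$;
\item $0$ is a rise and $n$ is a fall.
\end{itemize}
Its cut sets are the nonempty subsets of $[0,n]$, weighted by \eqref{eq:weight}. When both ends are resonant, $\tilde C_n$ gives a periodic datum. The next matching reduces any periodic datum to one of period at most two.

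\begin{matching}[left fold]\label{m:fold}
Suppose that some element of $Z$ is not a rise. Let $z$ be the smallest such element, and let $s$ be the largest rise below $z$. Match $Z$ with $Z\xor s$.
\end{matching}

\begin{lemma}\label{lem:fold}
The left fold is acyclic and weighted, and it preserves $\max Z$. Its critical cut sets are the sets of rises. Enumerate all the rises increasingly as $(s_i)_{i\in\Z}$, with $s_0=0$, and rename $s_i$ as $i$. Then the critical cut sets, with their weights, are the cut sets of a periodic datum with functions $i\mapsto\lambda(s_i)$ and $i\mapsto\mu(s_i)$. The first of these functions is strictly increasing.
\end{lemma}

\begin{proof}
Matched sets have the same $z$ and the same maximum. The map $Z\mapsto z$, with value $\infty$ on sets of rises, is monotone. So Lemma \ref{lem:acyclic} gives acyclicity, and it allows us to add any acyclic matching on the sets of rises.

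To compare weights, assume $s\notin Z$. Since $(s,z]$ contains no rise, we have $\lambda(s)=\lambda(z)$ and $z-s<d$. If $z=\min Z$, this gives $v(Z\cup\{s\})=v(Z)$. Otherwise the predecessor $y$ of $z$ in $Z$ is a rise, and $y<s$. Every $y+jd$ is a rise, so $y+jd\le z$ if and only if $y+jd\le s$. Hence
\[
\lfloor (z-y)/d\rfloor=\lfloor(s-y)/d\rfloor+\lfloor(z-s)/d\rfloor,
\]
and again the weights agree.

Let $d'\in\{1,2\}$ be the number of rises modulo $d$. Then $s_{i+d'}=s_i+d$, and so $\lfloor(s_j-s_i)/d\rfloor=\lfloor(j-i)/d'\rfloor$. Let $n'$ be the largest index with $s_{n'}\le n$. It is a fall of the new function, because
\[
\mu(s_{n'})\ge\mu(n)>\mu(n+1)\ge\mu(s_{n'+1}).
\]
Thus we obtain a periodic datum with integers $d'$ and $n'$.
\end{proof}

The \emph{right fold} is the mirror image of the left fold under $t\mapsto n-t$. It leaves the sets of falls. After a left fold and then a right fold, $\lambda$ is strictly increasing and $\mu$ is strictly decreasing.

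If $\lambda$ is strictly increasing, then $d\in\{1,2\}$ and $\lambda(t)=\lambda(0)+2t/d$. The same holds for $\mu$ with the opposite slope, so after both folds $\lambda+\mu$ is constant.

\begin{matching}[for strictly increasing $\lambda$]\label{m:final}\
\begin{enumerate}
\item[(a)] Case $d=1$. If $z_k\ge z_0+2$, match $Z$ with $Z\xor(z_0+1)$.
\item[(b)] Case $d=2$. Let $c$ be maximal with $[z_0,c]\subseteq Z$. If $z_k\ge c+3$, match $Z$ with $Z\xor(c+2)$.
\end{enumerate}
\end{matching}

\begin{lemma}\label{lem:final}
Matching \ref{m:final} is acyclic and weighted, and it preserves $\min Z$ and $\max Z$. Its critical cut sets are given by Table \ref{t:critical}. A critical cut set with maximum $b$ has height $\lambda(b)+\mu(b)$.
\end{lemma}

\begin{table}[htbp]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c}
Period & Critical cut sets in $[0,n]$\\ \hline\hline
$d=1$ & $\{b\}$ and $\{b-1,b\}$\\ \hline
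$d=2$ & $[a,b]$ for $a\le b$, and $[a,b]\setminus\{b-1\}$ for $a\le b-2$\\ \hline
\end{tabular}
\vskip0.2cm
\caption{Critical cut sets of Matching \ref{m:final}.}\label{t:critical}
\end{table}

\begin{proof}
Matched sets have the same minimum, the same maximum and, in case (b), the same $c$. Each of the maps $Z\mapsto(-\min Z,\max Z)$ and $Z\mapsto(-\min Z,\max Z,c)$ is monotone for the lexicographic order. This gives acyclicity.

In (a), the weight depends only on the minimum and the maximum. In (b), inserting $c+2$ splits a gap $g\ge3$ into $2$ and $g-2$, which preserves the sum in \eqref{eq:weight}.

The list of critical sets follows from the definition. For each of them, with minimum $a$ and maximum $b$, the sum in \eqref{eq:weight} plus $|Z|-1$ equals $2(b-a)/d=\lambda(b)-\lambda(a)$. This gives the height.
\end{proof}

\begin{matching}[$\tilde C_n$]\label{m:tC}\
\begin{enumerate}
\item[(a)] If the left end is not resonant, toggle $0$.
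\item[(b)] If the left end is resonant and the right end is not, toggle $n$.
\item[(c)] Otherwise apply the left fold, the right fold and Matching \ref{m:final}, each to the critical cut sets of the preceding step.
\end{enumerate}
\end{matching}

\begin{lemma}\label{lem:tC}
Matching \ref{m:tC} is pure. In case (a) its height is $\mu(0)$. The same is true in case (c) if $0$ is a fall.
\end{lemma}

\begin{proof}
In case (a) we have $\lambda(t)=\lfloor t/d\rfloor$, so inserting $0$ never changes \eqref{eq:weight}. Only $\{0\}$ is critical. Case (b) is symmetric.

In case (c), purity follows from Lemmas \ref{lem:fold} and \ref{lem:final}, because $\lambda+\mu$ is constant after the two folds. If $0$ is a fall, it is still a fall after the left fold. It therefore survives both folds, and the constant is $\lambda(0)+\mu(0)=\mu(0)$.
\end{proof}

\section{Cases $B_n$ and $\tilde B_n$}\label{sec:B}

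Removing the vertex $n$ from $\tilde C_n$ gives $B_n$. Its simplices are the cut sets that contain $n$. Their weights involve $\mu$ only through $\mu(n)=0$, so the value of $u'$ is irrelevant.

\begin{lemma}\label{lem:B}
In type $B_n$ there is a pure matching whose critical cut sets have height $\lambda(n)$. It has no critical cut sets unless the left end is resonant and $n$ is a rise.
\end{lemma}

\begin{proof}
If the left end is not resonant, toggling $0$ matches everything. Otherwise apply the left fold, which preserves the condition $\max Z=n$. If $n$ is not a rise, nothing is left. If $n$ is a rise, continue with Matching \ref{m:final} and use Lemma \ref{lem:final}.
\end{proof}

Now consider $\tilde B_n$, for $n\ge3$. The vertices $0$ and $1$ are joined to $2$, and $2,\dots,n$ form a path whose last edge is labeled $4$. The parameters are $u'$ at $n$ and $q$ elsewhere. We again describe simplices by their complements $Z$, and we take $d$, $\lambda$, $\mu$ from $\tilde C_n$ with $u=1$.

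\begin{matching}[$\tilde B_n$]\label{m:tB}\
\begin{enumerate}
\item[(a)] On the sets with $1\notin Z$, use Matching \ref{m:tC}.
\item[(b)] On the sets with $1\in Z$, exchange the names of $0$ and $1$. These sets become the cut sets containing $0$, that is, the simplices of a graph of type $B_n$. Use the mirror image of the matching of Lemma \ref{lem:B}.
\end{enumerate}
\end{matching}

\begin{lemma}
Matching \ref{m:tB} is well defined and pure.
\end{lemma}

\begin{proof}
Let $1\notin Z$. If $z_0=0$, the simplex has the same type as in $\tilde C_n$. If $z_0\ge2$, a factor $B_{z_0}$ is replaced by $D_{z_0}$, which has the same weight since $u=1$. So \eqref{eq:weight} holds.

We check that Matching \ref{m:tC} preserves the condition $1\notin Z$. This is clear in its cases (a) and (b). In its case (c), the order $d$ of $q$ is even and $r=d/2$. Then $\lambda(1)=0$, so $1$ is not a rise. Only rises are ever inserted or removed, as required.

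Both parts of Matching \ref{m:tB} are therefore pure, and their union is acyclic by Lemma \ref{lem:acyclic}(a). Suppose that the second part has critical cut sets. By Lemma \ref{lem:B}, they have height $\mu(0)$, the right end is resonant, and $0$ is a fall. By Lemma \ref{lem:tC}, the first part has height $\mu(0)$ too.
\end{proof}

\section{Case $I_2(2m)$}\label{sec:I2}

Let the vertices $1$ and $2$ have parameters $p$ and $q$. If $p\ne-1$, toggle $1$. At most $\{2\}$ and $\{1,2\}$ remain, and their weights differ by $\ord\,[m]_{pq}\le1$. So the matching is pure. The case $q\ne-1$ is symmetric. If $p=q=-1$, then $v(\sigma)=|\sigma|$ for all $\sigma$, and the empty matching is pure.

\section{Exceptional cases}\label{sec:exceptional}

Here each matching consists of two successive toggles, so it is acyclic and weighted by Lemma \ref{lem:acyclic}(b). We only need to check purity. We write simplices as strings of digits, and $\omega$ denotes a primitive cube root of unity.

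\subsection*{Type $\tilde G_2$}
Let $m_{01}=3$ and $m_{12}=6$, with parameter $p$ at $0,1$ and $q$ at $2$. Toggle $0$ and then $2$.

If $p\ne-1$ and $[3]_p\ne0$, only $12$ survives the first toggle. If $p$ has order $3$, the survivors are $1$, $01$ and $12$. Their weights are $0$, $1$ and $\ord\,(1+q)[3]_{pq}\le1$, so the final matching is pure. If $p=-1$, the survivors are $\varnothing$, $0$, $2$, $02$ and $12$. For $q\ne-1$, the second toggle leaves only $12$. For $q=-1$, all five satisfy $v(\sigma)=|\sigma|$.

\subsection*{Type $\tilde F_4$}
The graph is the path $0,1,2,3,4$, with $m_{23}=4$. The parameter is $p$ at $0,1,2$ and $q$ at $3,4$. Put
\[
\gamma=(1+p^2q^2)(1+p^3q^3),\qquad
\alpha=[4]_p(1+p^3q),\qquad
\beta=[3]_q(1+pq^2)\gamma .
\]
Note that $\ord\gamma\le1$ at every point. Table \ref{t:ratios} follows from Section \ref{sec:weights}, and tells which pairs a toggle can match: those whose ratio is nonzero at $\rho$.

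\begin{table}[htbp]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l}
$s$ & Simplex $\sigma$, not containing $s$ & $W_{\sigma\cup\{s\}}/W_\sigma$\\ \hline\hline
$0$ & $1\notin\sigma$ & $1+p$\\
& $1\in\sigma$, $2\notin\sigma$ & $[3]_p$\\
& $12\subseteq\sigma$, $3\notin\sigma$ & $[4]_p$\\
& $123$ & $\alpha$\\ \hline
$4$ & $3\notin\sigma$ & $1+q$\\
& $3\in\sigma$, $2\notin\sigma$ & $[3]_q$\\
& $23$ or $023$ & $[3]_q(1+pq^2)$\\
& $123$ & $\beta$\\ \hline
$1$ & $0,2\notin\sigma$ & $1+p$\\
& exactly one of $0,2$ in $\sigma$, and $23\nsubseteq\sigma$ & $[3]_p$\\
& $02\subseteq\sigma$, $3\notin\sigma$ & $[3]_p(1+p^2)$\\
& $23$ & $[3]_p(1+p^2q)$\\
& $023$ & $[3]_p(1+p^2)(1+p^2q)(1+p^3q)$\\
& $234$ & $[3]_p(1+p^2q)\gamma$\\ \hline
\end{tabular}
\vskip0.2cm
\caption{Ratios of Poincar\'e polynomials in type $\tilde F_4$.}\label{t:ratios}
\end{table}

If $p\ne-1$, toggle $0$ and then $4$. If $p=-1$, toggle $4$ and then $1$. In the four cases below, all simplices other than $123$, $0123$ and $1234$ get matched with each other. If $\ord\alpha=0$ or $\ord\beta=0$, just one of these three remains. If both orders are $1$, the three have the same value of $|\sigma|-v(\sigma)$. We check that one of these alternatives holds.
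\begin{enumerate}
\item Let $p\notin\{-1,\omega^{\pm1},\pm i\}$. Then $\ord\alpha=0$, unless $q=-p^{-3}$, when it is $1$. In the latter case the factors $[3]_q$, $1+pq^2$, $1+p^2q^2$, $1+p^3q^3$ of $\beta$ vanish when $p$ has order, respectively, $18$; $10$; $8$; $1$ or $6$. Hence $\ord\beta\le1$.
\item Let $p=\pm i$ and $q\ne-1$. The same four factors vanish when, respectively, $q$ has order $3$, $q^2=p$, $q=1$, $q^3=-p$. Hence $\ord\beta\le1$. We have $\ord\alpha=1$ except at $q=-p$, and there $\ord\beta=0$.
\item Let $p=\omega^{\pm1}$ and $q\notin\{-1,\omega^{\pm1}\}$. Then $\ord\alpha=0$.
\item Let $p=-1$ and $q\notin\{\pm1,\omega^{\pm1}\}$. Then $\ord\alpha=1$ and $\ord\beta=\ord\gamma\le1$.
\end{enumerate}
For the remaining characters, the critical simplices are listed in the upper part of Table \ref{t:F}. Each row is pure.

\begin{table}[htbp]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|l|c}
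Type & $p$ & $q$ & Critical simplices & $|\sigma|-v(\sigma)$\\ \hline\hline
$\tilde F_4$ & $\pm i$ & $-1$ & $12,012,123,124,0123,0124,1234$ & $2$\\
& $\omega^{\pm1}$ & $\omega^{\pm1}$ & $13,013,134,0134,1234$ & $2$\\
& $\omega^{\pm1}$ & $-1$ & $1,01,14,014,123,0123,1234$ & $1$\\
& $-1$ & $1$ & $023,234,0123,0234,1234$ & $0$\\
& $-1$ & $\omega^{\pm1}$ & $3,13,34,134,234,0234,1234$ & $1$\\
& $-1$ & $-1$ & $\varnothing,1,4,14,23,023,123,234,$ & $0$\\
& & & $0123,0234,1234$ & \\ \hline
$F_4$ & $\omega^{\pm1}$ & $\omega^{\pm1}$ & $23,123,234,1234$ & $2$\\
& $-1$ & $\omega^{\pm1}$ & $3,13,34,134,234,1234$ & $1$\\
& $-1$ & $-1$ & $\varnothing,1,4,14,23,123,234,1234$ & $0$\\ \hline
\end{tabular}
\vskip0.2cm
\caption{The special characters in types $\tilde F_4$ and $F_4$. The signs are independent.}\label{t:F}
\end{table}

\subsection*{Type $F_4$}
Use the vertices $1,2,3,4$ of $\tilde F_4$. Toggle $4$ and then $1$.

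Suppose first that $q\notin\{-1,\omega^{\pm1}\}$. If $pq^2\ne-1$, at most $123$ and $1234$ survive the first toggle, and their weights differ by $\ord\gamma\le1$. If $p=-q^{-2}$, the survivors are $23$, $234$, $123$ and $1234$. Their weights exceed $v(23)$ by
\[
0,\quad 1,\quad c,\quad 1+c+c',\qquad\text{where } c=\ord\,[3]_p(1+p^2q),\quad c'=\ord\gamma .
\]
The factors $[3]_p$, $1+p^2q$, $\gamma$ vanish when $q$ has order, respectively, $12$; $6$; $1$ or $4$. So $c+c'\le1$. If $c=1$, the four simplices have the same value of $|\sigma|-v(\sigma)$. If $c=0$, the second toggle matches $23$ with $123$, and the weights of the other two differ by $c'\le1$. The matching is pure in each case.

By the symmetry of the graph, which exchanges $p$ and $q$, only the three rows in the lower part of Table \ref{t:F} remain. They are pure, and this completes the proof of Theorem \ref{thm:main}. \qed

\section{The local homology in case $\tilde D_n$}\label{sec:tD}

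Let $n\ge4$ and $d\ge2$. Put $\ell=\lfloor n/d\rfloor$ and $N=\lfloor2(n-1)/d\rfloor$, and define
\[
A(y)=\begin{cases}
y^{n-2\ell}&\text{if }n\equiv0\pmod d,\\
y^{n-2\ell-1}&\text{if }n\equiv1\pmod d,\\
0&\text{otherwise.}
\end{cases}
\]
In type $A_{n-1}$, the $\varphi_d$-torsion of $H_m(X;R)$ is a sum of copies of $R/(\varphi_d)$, and their number is the coefficient of $y^m$ in $A(y)$ \cite{Fre,DPS}.

\begin{theorem}\label{thm:tD}
In type $\tilde D_n$ we have $H_n(X;R)\cong R$, and
\[
H_m(X;R)\cong\bigoplus_{d\ge2}\big(R/(\varphi_d)\big)^{b_{m,d}}\qquad(m<n),
\]
where $\sum_m b_{m,d}\,y^m$ is given by Table \ref{t:tD}.
\end{theorem}

\begin{table}[htbp]
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{c|c|l}
$d$ & $n$ modulo $d$ & $\sum_m b_{m,d}\,y^m$\\ \hline\hline
odd & any & $A(y)$\\ \hline
$2$ & $0$ & $1+(\ell+2)y^{n-1}$\\
& $1$ & $1+\ell y^{n-1}$\\ \hline
even, $\ge4$ & $0$ & $A(y)+\ell y^{n-1}+2\sum_{k=1}^{2\ell}y^{n-k}$\\
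& $1$ & $A(y)+\ell y^{n-1}$\\
& $d/2+1$ & $\sum_{k=1}^{N}(N-k+3)\,y^{n-k}$\\
& other & $\sum_{k=1}^{N}(N-k+1)\,y^{n-k}$\\ \hline
\end{tabular}
\vskip0.2cm
\caption{Torsion in type $\tilde D_n$.}\label{t:tD}
\end{table}

The proof starts by splitting off the forks, in the spirit of the decompositions used for $D_n$ in \cite{DPSS} and for $\tilde B_n$ in \cite{CMS10}. We write $C(\,\cdot\,)$ for the complex over $R$ of a given type.

\begin{lemma}\label{lem:split}
With $u=u'=1$ on the right side, there is a homotopy equivalence
\[
C(\tilde D_n)\simeq C(A_{n-1})\oplus C(B_n)\oplus C(B_n)\oplus C(\tilde C_n).
\]
\end{lemma}

\begin{proof}
Let $0,1$ be the leaves at $2$, and let $n-1,n$ be the leaves at $n-2$. Consider the simplicial retraction of $K$ that sends $1$ to $0$. It either collapses a simplex or preserves its Poincar\'e polynomial. The map $e_\sigma\mapsto W_\sigma[\sigma]$ embeds $C(\tilde D_n)$ in the simplicial chain complex, so the retraction induces a chain retraction of $C(\tilde D_n)$. It commutes with the analogous retraction that sends $n-1$ to $n$.

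Hence $C(\tilde D_n)$ is the direct sum of four subquotients, in which it is prescribed whether $1\in\sigma$ and whether $n-1\in\sigma$. The subquotient with neither vertex is $C(A_{n-1})$.

The simplices containing both vertices have the same polynomials as in $\tilde C_n$, up to powers of $2$. They therefore give the quotient of $C(\tilde C_n)$ by the subcomplex of simplices that omit $1$ or $n-1$. This subcomplex is contractible: toggle $0$ on the simplices omitting $1$, and toggle $n$ on the others. Every simplex is matched, and each matched pair has ratio $2$, a unit.

In the same way, each of the two mixed subquotients is the quotient of $C(B_n)$ by the contractible subcomplex of simplices omitting $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tD}]
The free part is the shifted reduced homology of the sphere $K$. All $W_\sigma$ are products of the $\varphi_d$ with $d\ge2$, so only these contribute torsion.

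Complete at a primitive $d$-th root of unity, with local coordinate $\eps$. In the summands of types $B_n$ and $\tilde C_n$, each $f_\sigma$ becomes a nonzero multiple of $\eps^{v(\sigma)}$. By Lemma \ref{lem:linear}, the differential becomes $\eps D$, where $D$ is the differential of a complex of vector spaces. This complex is exact in type $B_n$. In type $\tilde C_n$ its homology is one-dimensional, in degree $n$. The multiplicity of $R/(\varphi_d)$ in degree $m$ is the rank of $D$ on degree $m+1$. These ranks are therefore determined by the numbers of critical cut sets. A cut set of size $k+1$ has degree $n-k$.

If $d$ is odd, no end is resonant, and these summands have no torsion. Let $d$ be even. Modulo $d$, the rises are $0$ and $d/2+1$, and the falls are $n$ and $n-d/2-1$. Also $\lambda(n)=2\ell$ if $d\mid n$, and $\lambda(n)=N$ otherwise.

\emph{The summand $\tilde C_n$.} A rise $s_i$ survives the right fold exactly when $[s_i,s_{i+1}-1]$ contains a fall. If $d=2$, the even integers survive. If $d\ge4$ and $n\equiv0,1\pmod d$, both classes of falls meet $[0,d/2]$, and the multiples of $d$ survive. In these cases the final period is $1$. By Table \ref{t:critical}, there are $\ell+1$ critical sets of size $1$ and $\ell$ of size $2$. The contribution is $\ell y^{n-1}$.

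In the other cases, each of $[0,d/2]$ and $[d/2+1,d-1]$ contains one fall. All $N+1$ rises in $[0,n]$ survive, and the period is $2$. The numbers of critical sets of sizes $1,2,\dots,N+1$ are $N+1,\,2N-1,\,2N-3,\dots,1$. The ranks are $N,N-1,\dots,1$, and the contribution is $\sum_{k=1}^N(N-k+1)y^{n-k}$.

\emph{Each summand $B_n$.} There is no contribution unless $n$ is a rise. For $d=2$ and $n$ even, there is one critical set of size $1$ and one of size $2$, giving $y^{n-1}$. For $d\ge4$ and $n\equiv0,\,d/2+1\pmod d$, the numbers of critical sets of sizes $1,\dots,\lambda(n)+1$ are $1,2,\dots,2,1$. This gives $\sum_{k=1}^{\lambda(n)}y^{n-k}$.

Adding these contributions to $A(y)$ yields Table \ref{t:tD}.
\end{proof}

\section{Arbitrary Artin groups}\label{sec:general}

\begin{theorem}\label{thm:bounds}
Let $m\ge0$.
\begin{enumerate}
\item[(a)] Let $k\ge1$ and $d\ge2$. The module $R/(\varphi_d^k)$ is a direct summand of $H_m(X;R)$ for some Artin group if and only if $k\le\lfloor m/2\rfloor+1$ when $d=2$, or $k\le\lceil m/2\rceil$ when $d\ge3$. The group can be chosen of FC type.
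\item[(b)] For every Artin group and all $\rho$ and $\chi$, the Jordan blocks of $t$ on the torsion of $H_m(X;\Lambda_{\rho,\chi})$ have size at most $m+1$. This bound is attained.
\end{enumerate}
\end{theorem}

For even Artin groups of FC type, with $\rho=1$ and $\chi$ nonzero on every generator, the bound in (b) and its sharpness are due to Blasco-Garc\'ia, Cogolludo-Agust\'in and Mart\'inez-P\'erez \cite{BCM}; see \cite{ACLM} for the right-angled case. For the groups of \cite{BCM}, the $\varphi_2$-torsion is always square-free.

\begin{proof}
\emph{Upper bounds.} Complete at an eigenvalue, with local coordinate $\eps$. Then \eqref{eq:graded} specializes to the completion of a complex of graded free $\C[\eps]$-modules, with $e_\sigma$ in internal degree $v(\sigma)$. Homogeneous row and column operations put each differential in Smith normal form. Hence a summand $\C[\eps]/(\eps^k)$ of $H_m$ satisfies
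\begin{equation}\label{eq:bound}
k\le\max_{|\sigma|=m+1}v(\sigma)-\min_{|\tau|=m}v(\tau).
\end{equation}

In (a), $v(\sigma)$ is the number of degrees of the finite Coxeter group on $\sigma$ that are divisible by $d$. Let $d=2$. Then $v(\sigma)\le|\sigma|$. The Coxeter graph of $\tau$ is a forest, so $\tau$ contains $\lceil|\tau|/2\rceil$ commuting generators, and $v(\tau)\ge\lceil|\tau|/2\rceil$. Thus $k\le m+1-\lceil m/2\rceil=\lfloor m/2\rfloor+1$.

Let $d\ge3$, and let $\zeta$ be a primitive $d$-th root of unity. By \cite[Theorem 3.4]{Spr}, $v(\sigma)$ is the largest dimension of a $\zeta$-eigenspace of an element of the group, in its reflection representation. This representation is real and $\zeta\ne\bar\zeta$, so $v(\sigma)\le|\sigma|/2$. Thus $k\le\lfloor(m+1)/2\rfloor=\lceil m/2\rceil$.

For (b), it suffices to show that $v(\sigma)\le|\sigma|$ at every character, for $\sigma$ connected. This is clear for a product $\prod_i[d_i]_q$, and it holds for $I_2(2j)$ because its three factors cannot vanish together. For $B_n$, the weight is at most $n$ if $q=1$, and at most $\lfloor n/2\rfloor+\lceil n/2\rceil$ otherwise. For $F_4$, group the factors as
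\[
[3]_p!\,(1+p^2q),\qquad [3]_q!\,(1+pq^2),\qquad (1+pq)\gamma .
\]
If $pq=-1$, their orders are at most $1,1,2$. Otherwise their orders are at most $2,2,1$. If the first two orders both equal $2$, then $p=q=-1$ and the third is $0$. So the total is at most $4$.

\emph{Examples.} For $m=0$ take $G=\Z$. For $m\ge1$, let $L$ be the boundary of the $m$-dimensional cross-polytope, with vertices $\pm1,\dots,\pm m$. Form the cone over $L$ with apex $o$, and subdivide the edges $\{o,1\},\dots,\{o,m\}$ in turn. Subdividing an edge preserves the flag property. We obtain a flag triangulation $B$ of the $m$-ball with boundary $L$. The apex and the $m$ new vertices span an $m$-simplex $\sigma_0$ disjoint from $L$.

Take the vertices of $B$ as generators, and give the label $\infty$ to the pairs that are not edges. Label every edge $2$, except for some that are specified below. In each simplex the exceptional edges will be disjoint. So $K=B$, and $G$ is of FC type.

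As in Remark \ref{rem:lanner}, view the completed complex as the lattice spanned by the chains $\eps^{v(\sigma)}[\sigma]$. Suppose that the simplices of $L$ have weight at most $a$, and that $v(\sigma_0)=b$. Then $\eps^a\partial[B]$ is a cycle in the lattice, and its class in $H_m$ is torsion. The fundamental chain $[B]$ is the only simplicial chain with boundary $\partial[B]$, and it involves $\sigma_0$. Hence the class has order at least $\eps^{b-a}$. We use three labelings.
\begin{itemize}
\item Let $d=2$ and $m=2k-2$. Then $L$ is the join of the $k-1$ squares with vertices $\pm(2i-1),\pm2i$. Label the edges of these squares $3$. The facets of $L$ have type $A_2^{k-1}$, and $\sigma_0$ has type $A_1^{2k-1}$. So $a=k-1$ and $b=2k-1$.
\item Let $d\ge3$ and $m=2k-1$. Give the label $d$ to $k$ disjoint edges of $\sigma_0$. Then $a=0$ and $b=k$.
\item For (b), use no exceptional edges. Take $\rho=1$, and let $\chi$ be $1$ on the vertices of $L$ and $2$ on the other vertices. At $t=-1$ we have $a=0$ and $b=m+1$.
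\end{itemize}
In each case $b-a$ equals the upper bound, so there is a summand of exactly this exponent.

In (a), we have now realized each $k$ in the least degree allowed. To raise the degree by one, multiply $G$ by a free group of rank two. The complex of that free group has a direct summand $R$ in degree one, so $H_m$ of the old group is a direct summand of $H_{m+1}$ of the new one.
\end{proof}

\begin{remark}
The polynomial $\varphi_2$ corresponds to the eigenvalue $1$ of the monodromy $t=-q$. A formal space has no Jordan block of size greater than one for this eigenvalue \cite[Theorem 6.1]{KP}. So the Artin groups of FC type constructed above for $d=2$ and $k\ge2$ have non-formal classifying spaces.
\end{remark}

\end{document}
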